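# Intraspecific cooperation keeps the ground state of large ecosystems away from May's bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground state of the generalized Lotka-Volterra model with symmetric Gaussian interactions and an Allee effect. Replica arguments predict that its multiple equilibria phase saturates May's stability bound and has a pseudo-gap of local curvatures. We prove that the ground state has neither property. For every weak or strong Allee effect, every nonnegative mean competition and every heterogeneity, the local curvatures have a hard gap, May's bound is missed by a universal margin, and the whole spectrum of the stability matrix stays away from zero. At large heterogeneity the spectral gap grows at least linearly with it. No replica ansatz is used.

## 1 Introduction

May showed that a large community loses stability when its interactions become too heterogeneous [1]. The random Lotka-Volterra model allows one to ask what happens when the community is free to select its own members. For symmetric interactions and logistic growth, a single equilibrium gives way to a glassy phase with many equilibria [2–4]. Biroli, Bunin and Cammarota found that this phase saturates May's bound, and proposed a generalized saturation identity for nonlinear functional responses [3].

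An important nonlinearity is the *Allee effect*, in which the per-capita growth rate increases with density when a species is rare. Altieri and Biroli modelled it by a cubic one-species potential and found a phase with full replica symmetry breaking (FRSB) [5]. They argued that stability requires the distribution of local curvatures to vanish at least linearly at zero. They also identified a pseudo-gap in this distribution, saturating that bound, as the signature of the glassy phase (see also [6]).

Work on other disordered systems points in two directions. In spherical models, FRSB is tied to a gapless Hessian [7], and Sellke has proved a precise form of this link [8]. For soft spins with double-well potentials, replica calculations show that jumps between the wells contribute to the replicon without contributing to the Hessian [9–11]. The glassy spectra studied in those works are nevertheless gapless, because the spins have a distribution of stiffnesses. Rigorous results on symmetric Lotka-Volterra models include the description of the unique equilibrium [12] and a Parisi formula [13], both for logistic growth.

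Here we settle the linear stability of the ground state in the Allee model, for all interaction strengths. We replace the power-law bound of [5] by an explicit hard gap, and we prove that the stability matrix is gapped too. The main difficulty is that the ground state depends on the interactions in a complicated way. We overcome it by showing that, conditionally on the ground state, the interaction matrix has a log-concave and monotone density with respect to a Gaussian law.

## 2 The model

### 2.1 Disordered generalized Lotka-Volterra equations

The abundances $N_i\ge0$ of $S$ species follow $\dot N_i=-N_i\,\partial_iH$, with

$$
H(N)=\sum_iV(N_i)+\frac12\sum_{i,j}\alpha_{ij}N_iN_j,\qquad V(N)=\rho N(N-K)(N-m). \tag{1}
$$

This is the potential of [5], with $\rho,K>0$. The Allee effect is strong for $m>0$ and weak for $-K<m\le0$. The interactions are

$$
\alpha_{ij}=\frac{\mu}{S}+\sigma W_{ij},\qquad \mu\ge0,\quad \sigma>0,
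$$

where $W$ belongs to the Gaussian orthogonal ensemble (GOE), with $\operatorname{Var}W_{ij}=(1+\delta_{ij})/S$.

As in [12,13], and unlike [5], we keep the diagonal of $W$. It changes the self-regulation of each species by $O(S^{-1/2})$ and has no effect on the limiting energy density, but our proof uses it.

When demographic noise and immigration are sent to zero at a fixed ratio, the stationary law concentrates on the global minimizer $N^*$ of $H$. We call $N^*$ the ground state.

### 2.2 Stability matrix and local curvatures

Let $\mathcal A=\{i:N_i^*>0\}$ be the set of survivors. The stability matrix is

$$
\mathcal M_{ij}=V''(N_i^*)\delta_{ij}+\alpha_{ij},\qquad i,j\in\mathcal A .
$$

Its inverse is the linear response of the abundances to the growth rates. We define

$$
\chi=\frac1S\operatorname{tr}\mathcal M^{-1},\qquad
V''_{\rm eff}(N_i^*)=V''(N_i^*)-\sigma^2\chi,\qquad
N_\times=\frac{K+m}{2}+\frac{\sigma^2\chi}{4\rho}.
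$$

The quantity $V''_{\rm eff}$ is the local curvature considered in [5]. The symbol $o(1)$ denotes an error that tends to zero as $S\to\infty$ at fixed parameters, uniformly over the species. "W.h.p." means with probability tending to one.

**Theorem.** *There is a numerical constant $c_0>0$ such that, for all $\rho,K,\sigma>0$, $\mu\ge0$ and $m>-K$, the following hold w.h.p.*

*(i) Hard gap. For all $i,j\in\mathcal A$,*

$$
(\mathcal M^{-1})_{ij}=\frac{\delta_{ij}}{V''_{\rm eff}(N^*_i)}+o(1),\qquad N_i^*\ge N_\times-o(1),
$$

$$
V''_{\rm eff}(N_i^*)\ge\rho(K+m)+\frac{\sigma^2\chi}{2}-o(1).
$$

*(ii) May's bound is not saturated:*

$$
\frac{\sigma^2}{S}\sum_{i\in\mathcal A}\frac1{V''_{\rm eff}(N_i^*)^2}\le1-c_0,\qquad
\frac{\sigma^2}{S}\operatorname{tr}\mathcal M^{-2}\le\frac1{c_0}.
$$

*(iii) Spectral gap:*

$$
\lambda_{\min}(\mathcal M)\ge c_0\Big(\rho(K+m)+\frac{\sigma^2\chi}{2}\Big).
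$$

The constant $c_0$ depends on none of the parameters. The prediction of [3,5] for the glassy phase is that the first quantity in (ii) equals one.

### 2.3 Notation and preliminary bounds

Dividing $H$ by $\rho$, we may set $\rho=1$. Then

$$
V(N)=N^3-aN^2+bN,\qquad a=K+m>0,\qquad b=Km\le a^2/4 .
$$

We write $x=N^*$, $D_i=V''(x_i)=6x_i-2a$ and $r_i=\partial_iH(x)$. Thus $r_i\ge0$, with equality on $\mathcal A$. Sums over survivors are denoted by

$$
\langle f\rangle=\frac1S\sum_{i\in\mathcal A}f_i,\qquad h=\langle x\rangle,\qquad q=\langle x^2\rangle .
$$

Constants $c,C>0$ may depend on the parameters. The symbol $\lesssim$ hides such a constant and a power of $\log S$.

Since $H$ is cubic, its Taylor expansion at $x$ terminates. Global minimality therefore gives

$$
\sum_id_i^3+\frac12\,d^{\mathsf T}\mathcal M d\ \ge\ 0
\qquad\text{for all }d\in\mathbb R^{\mathcal A}\text{ with }d_i\ge-x_i . \tag{2}
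$$

We use the standard facts that w.h.p. $\|W\|\le2+o(1)$ and $\max_{ij}|\alpha_{ij}|\le S^{-1/3}$. The following bounds are proved in Appendix A.

**Lemma 1.** *The ground state is almost surely unique. W.h.p., $q\ge c$, $\langle x^3\rangle\le C$ and $\langle1/x\rangle\ge c$. Moreover $x_i\ge a/3$ on $\mathcal A$, and $r_i\ge a^2/4-o(1)$ outside $\mathcal A$.*

## 3 Statistics of the interactions at the ground state

### 3.1 Conditioning on the ground state

Suppose $x\ne0$. Put $y=Wx$ and let $\Pi$ be the orthogonal projector onto $x^\perp$. Then

$$
W=W_0+Z,\qquad Z=\Pi W\Pi,\qquad
W_0=\frac{xy^{\mathsf T}+yx^{\mathsf T}}{|x|^2}-\frac{(x\cdot y)\,xx^{\mathsf T}}{|x|^4}.
$$

Let $\gamma$ be the law of $\Pi W'\Pi$ for an independent GOE matrix $W'$. It has density proportional to $e^{-S\|Z\|_F^2/4}$ on the symmetric matrices acting on $x^\perp$. We call a function of $Z$ *increasing* if it does not decrease when a positive semidefinite matrix is added to $Z$.

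**Lemma 2.** *Almost surely $\mathcal M$ is invertible. Given $(x,y)$, the law of $Z$ is $\nu(dZ)\propto\omega(Z)\gamma(dZ)$, where*

$$
\omega(Z)=\det\mathcal M\cdot\mathbf 1\{x\text{ minimizes }H\text{ when }W=W_0+Z\}.
$$

*The weight $\omega$ is log-concave and increasing.*

*Proof.* Fix a nonempty set $\mathcal A$. For $\xi$ with support $\mathcal A$, let $F(\xi,W)=(\partial_iH(\xi))_{i\in\mathcal A}$. The map $W\mapsto F$ is affine and onto, so $\{F=0\}$ is a smooth manifold in the variables $(\xi,W)$.

The Jacobian of $F$ in $\xi$ is $\mathcal M$. By Sard's theorem, for almost every $W$ it is invertible at every zero. The coarea formula on $\{F=0\}$ gives the Kac-Rice identity, for any measurable $f\ge0$:

$$
\mathbb E\big[f(x,W);\ \operatorname{supp}x=\mathcal A\big]
=\int d\xi\;p_\xi(0)\,\mathbb E\big[f(\xi,W)\,|\det\mathcal M|\,\mathbf 1_{\{\xi\text{ minimizes }H\}}\,\big|\,F=0\big].
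$$

Here $p_\xi$ is the density of $F(\xi,W)$. For fixed $\xi$, the variable $F$ depends on $W$ only through $W\xi$, which is independent of the compression of $W$ to $\xi^\perp$. This proves the formula for $\nu$.

At fixed $(x,y)$, the difference $H(N)-H(x)$ depends on $Z$ only through $\frac\sigma2N^{\mathsf T}ZN$. The set on which $x$ is a minimizer is therefore closed and convex, and its indicator is increasing. On this set $\mathcal M$ is positive semidefinite, and it is affine and increasing in $Z$. The determinant is log-concave and increasing on positive semidefinite matrices. ∎

Log-concavity gives the Brascamp-Lieb inequality [14] and Gaussian concentration [15]. For smooth $F$, and for $F$ that is $\ell$-Lipschitz on the support of $\nu$, respectively,

$$
\operatorname{Var}_\nu F\le\frac2S\,\mathbb E_\nu\|\nabla F\|_F^2,\qquad
\nu\big(|F-\mathbb E_\nu F|>t\big)\le2e^{-St^2/4\ell^2}. \tag{3}
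$$

Related log-concavity of the disorder given a spin configuration is used at positive temperature in [16].

Monotonicity gives a form of Pitt's correlation inequality [17]:

$$
\mathbb E_\nu F\ge\mathbb E_\gamma F\qquad\text{for every increasing }F\in L^2(\gamma). \tag{4}
$$

To see this, let $P_t$ be the Ornstein-Uhlenbeck semigroup of $\gamma$. Then

$$
\operatorname{Cov}_\gamma(F,\omega)=\frac4S\int_0^\infty\mathbb E_\gamma\operatorname{tr}\big(\nabla P_tF\;\nabla P_t\omega\big)\,dt .
$$

The functions $P_tF$ and $P_t\omega$ are increasing. Their gradients are thus positive semidefinite, and the trace is nonnegative.

Applying (4) to $F=v^{\mathsf T}Zv$ shows that $\bar Z=\mathbb E_\nu Z$ is positive semidefinite.

### 3.2 The cavity equation

Let $\eta$ be deterministic, with $1/\log S\le\eta\le2/\log S$. Define

$$
G=(\mathcal M+\eta)^{-1},\qquad \kappa=\frac{\sigma^2}{S}\,\mathbb E_\nu\operatorname{tr}G .
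$$

We extend $G$ by zero outside $\mathcal A$. Note that $\|G\|\le1/\eta$ and that $\kappa$ is a function of $(x,y)$.

**Lemma 3.** *W.h.p., $D_i+\eta-\kappa>0$ on $\mathcal A$, and*

$$
\max_{i,j\in\mathcal A}\Big|G_{ij}-\frac{\delta_{ij}}{D_i+\eta-\kappa}\Big|\lesssim S^{-1/8},\qquad
\Big|\frac{\sigma^2}{S}\operatorname{tr}G-\kappa\Big|\lesssim S^{-1/8}. \tag{5}
$$

*Proof.* The GOE satisfies $\mathbb E(\|W\|-2)_+\to0$. Also, $\max_i|W_{ii}|$ and $\max_i\big||We_i|^2-1\big|$ have expectations $O(\sqrt{\log S/S})$. By Markov's inequality, w.h.p. the pair $(x,y)$ satisfies the bounds of Lemma 1, the bound $|y|\le3|x|$, and

$$
\mathbb E_\nu\|W\|\le3,\qquad
\mathbb E_\nu\Big[\max_i|W_{ii}|+\max_i\big||We_i|^2-1\big|\Big]\le S^{-1/3}.
$$

Fix such a pair, and consider first $i\in\mathcal A$ with $x_i\le S^{1/8}$.

*The mean of row $i$ is small.* The equation $r_i=0$ gives $|y_i|\le CS^{1/4}$, so $|W_0e_i|\le CS^{-1/4}$. It follows that $\bar Z_{ii}\le CS^{-1/4}$. Since $\bar Z$ is positive semidefinite with norm at most $3$, we have $|\bar Ze_i|^2\le3\bar Z_{ii}$. Hence

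$$
|\mathbb E_\nu We_i|\le CS^{-1/8},\qquad \sum_{k=1}^S\operatorname{Var}_\nu Z_{ik}\ge1-CS^{-1/4}. \tag{6}
$$

*Approximate integration by parts.* By (3), the bilinear form

$$
\mathcal E(F,F')=\frac2S\,\mathbb E_\nu\operatorname{tr}(\nabla F\,\nabla F')-\operatorname{Cov}_\nu(F,F')
$$

is nonnegative. We use the fact that near-equality in a Poincaré inequality yields an approximate Gaussian integration by parts, as in Courtade and Fathi [18].

Writing $\odot$ for the symmetrized tensor product,

$$
\nabla Z_{ik}=\Pi e_i\odot\Pi e_k,\qquad \nabla G_{kj}=-\sigma\,\Pi Ge_k\odot\Pi Ge_j .
$$

We have $\frac2S\sum_k\|\nabla Z_{ik}\|_F^2=\Pi_{ii}\le1$, so (6) gives $\sum_k\mathcal E(Z_{ik},Z_{ik})\le CS^{-1/4}$. We also have $\sum_k\mathcal E(G_{kj},G_{kj})\le2\sigma^2\eta^{-4}$. Cauchy-Schwarz for $\mathcal E$ then gives

$$
\Big|\sum_k\operatorname{Cov}_\nu(Z_{ik},G_{kj})+\frac\sigma S\,\mathbb E_\nu\big[(\Pi G\Pi G)_{ij}+(\Pi G)_{ij}\operatorname{tr}\Pi G\big]\Big|\lesssim S^{-1/8}.
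$$

Now $|\Pi e_i-e_i|\le CS^{-3/8}$, and $\operatorname{Var}_\nu(\operatorname{tr}G/S)\lesssim S^{-2}$ by (3). The second term therefore equals $(\kappa/\sigma)\mathbb E_\nu G_{ij}$ within the same error.

*The equation.* Take the expectation of

$$
\delta_{ij}=(D_i+\eta)G_{ij}+\sum_k\alpha_{ik}G_{kj}. \tag{7}
$$

By (6), the mean of row $i$ of $\alpha$ contributes $\lesssim S^{-1/8}$. Thus

$$
\big|(D_i+\eta-\kappa)\,\mathbb E_\nu G_{ij}-\delta_{ij}\big|\lesssim S^{-1/8}.
$$

Taking $j=i$ and using $0<G_{ii}\le1/\eta$ gives $D_i+\eta-\kappa\ge\eta/2$. We may therefore divide by this factor.

If instead $x_i>S^{1/8}$, Eq. (7) directly gives $\mathbb E_\nu|G_{ij}|\lesssim S^{-1/8}$. In this case $D_i+\eta-\kappa\ge S^{1/8}$, because $\kappa\le\sigma^2/\eta$.

Finally, each $G_{ij}$ is $\sigma\eta^{-2}$-Lipschitz on the convex support of $\nu$. Concentration (3) and a union bound over $i,j$ remove the expectations. ∎

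## 4 Hard gap in the distribution of local curvatures

The effective potential of [5] has the form $N^3-2N_\times N^2+\text{(field)}\,N$. Whatever the field, its global minimum on $N\ge0$ lies at zero or at an abundance of at least $N_\times$. We now establish the corresponding statement for the actual ground state, by removing one species and letting the others relax.

From now on $\eta=1/\log S$. Define the following functions of $(x,y)$:

$$
n=\frac{2a+\kappa-2\eta}{4},\qquad u_i=\frac1{6x_i-4n}.
$$

**Proposition 4.** *W.h.p., $a/2-o(1)\le n\le C$, and for all $i,j\in\mathcal A$,*

$$
x_i\ge n,\qquad \frac1{6x_i}\le u_i\le\frac1{2x_i},\qquad G_{ij}=\delta_{ij}u_i+o(1). \tag{8}
$$

*Moreover,*

$$
\sigma^2\langle u\rangle=4n-2a+o(1)\le4n. \tag{9}
$$

*Proof.* To prove $x_i\ge n$, we may assume $4x_i<2a+\kappa$. Then $x_i\lesssim1$ and $1/G_{ii}\le\mathcal M_{ii}+\eta\lesssim1$. Take

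$$
d=-x_i\,\frac{Ge_i}{G_{ii}} .
$$

We have $d_i=-x_i$ and $|d|\lesssim1$. By (5), $|d_j|\lesssim S^{-1/8}$ for $j\ne i$. Since all survivors have $x_j\ge a/3$, the vector $d$ is admissible in (2). It satisfies

$$
\sum_{j\ne i}|d_j|^3\lesssim S^{-1/8},\qquad d^{\mathsf T}\mathcal Md\le d^{\mathsf T}(\mathcal M+\eta)d=\frac{x_i^2}{G_{ii}} .
$$

Thus (2) gives $1/G_{ii}\ge2x_i$, up to an error $\lesssim S^{-1/8}$. Using (5) again, for large $S$,

$$
6x_i-2a+\eta-\kappa\ge2x_i-\eta ,
$$

which is $x_i\ge n$.

The bounds on $u_i$ follow, and so does $n\le\langle x^3\rangle/q\le C$. Since $D_i+\eta-\kappa=1/u_i-\eta$, the remaining statements follow from (5). ∎

## 5 Linear stability of the ground state

A gap in the local curvatures does not exclude soft collective modes. We treat first the bulk of the spectrum and then possible isolated eigenvalues.

### 5.1 Bulk modes: May's bound is not saturated

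Let $\Delta=\sigma^2\langle u^2\rangle$. The idea is that a soft extended mode of a purely cubic energy is unstable. Relaxing the other coordinates generates a negative quartic term, and nothing compensates it. The abundance gap leaves enough room to perform this displacement.

We need a bounded test function, constructed in Appendix B. There is a numerical constant $s_0\in(0,1]$ such that, for $0<s\le s_0$, some $\varphi_s:\mathbb R\to[-1,1]$ satisfies

$$
\mathbb E\varphi_s=0,\quad \mathbb E\,g\varphi_s=s,\quad \mathbb E\varphi_s^2-s^2\le s^4,\quad
\mathbb E\varphi_s^3+3(\mathbb E\varphi_s^2-s^2)\le-s^4 . \tag{10}
$$

Here $\varphi_s=\varphi_s(g)$, with $g$ a standard Gaussian variable.

**Proposition 5.** *With $c_1=s_0^2/2000$, w.h.p. $\Delta\le1-c_1$.*

*Proof.* Put $L=1+\sigma^2\operatorname{tr}G^2/S$, so that $1\le L\le C\eta^{-2}$. Apply Lemma 3 also at $\eta'=\eta+\eta^{10}$, and denote the corresponding quantities by primes. We have

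$$
G-G'=\eta^{10}GG',\qquad \|GG'-G^2\|\le\eta^7 .
$$

Taking traces shows that the two denominators in (5) differ by

$$
\eta'-\kappa'-\eta+\kappa=\eta^{10}\big(L+O(\eta^7)\big).
$$

Subtracting the two versions of (5) therefore gives

$$
\frac{(G^2)_{ii}}{L}=u_i^2+o(1),\qquad\text{hence}\qquad 1-\Delta=\frac1L+o(1). \tag{11}
$$

The second relation follows by summing the first over $i$.

At fixed $W$, draw a centered Gaussian vector $v\in\mathbb R^{\mathcal A}$ with covariance $s_0^2n^4G^2/L$. Write $v_i=x_is_ig_i$, where each $g_i$ has unit variance. By (8) and (11),

$$
x_is_i=s_0n^2u_i+o(1),\qquad s_i\le\frac{s_0}{2}+o(1).
$$

The displacement $d_i=x_i\varphi_{s_i}(g_i)$ is admissible in (2). We average that inequality over $v$.

Set $\psi=d-v$. Each $\psi_i$ is a function of $g_i$ orthogonal to $1$ and $g_i$, so $\mathbb E\psi_iv_j=0$ for all $j$. Its Hermite expansion starts at degree two, and $\|\psi_i\|_2\le x_is_i^2$. Therefore

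$$
|\mathbb E\psi_i\psi_j|\le(\mathbb Eg_ig_j)^2\,\|\psi_i\|_2\|\psi_j\|_2\le\frac{(\mathbb Ev_iv_j)^2}{x_ix_j}.
$$

This gives

$$
|\mathbb E\,\psi^{\mathsf T}\alpha\psi|\le C\max_{ij}|\alpha_{ij}|\operatorname{tr}G^4=o(S).
$$

For the diagonal terms, $D_i\le6x_i$ and (10) give

$$
\mathbb Ed_i^3+\tfrac12D_i\,\mathbb E\psi_i^2\le-x_i^3s_i^4 .
$$

Finally, $\mathbb E\,v^{\mathsf T}\mathcal Mv\le s_0^2n^4\operatorname{tr}G/L$. The average of (2), divided by $S$, thus implies

$$
0\le\frac{s_0^2n^4}{2L}\langle u\rangle-s_0^4n^8\Big\langle\frac{u^4}{x}\Big\rangle+o(1).
$$

By Lemma 1 and (8), $\langle u\rangle\ge c$. Using in turn $1/x_i\ge2u_i$, Jensen's inequality with weights $u_i$, and (9), we obtain

$$
\frac1L+o(1)\ \ge\ 4s_0^2n^4\frac{\langle u^5\rangle}{\langle u\rangle}\ \ge\ 4s_0^2\Big(\frac{n\langle u^2\rangle}{\langle u\rangle}\Big)^4\ \ge\ \frac{s_0^2\Delta^4}{64}.
$$

By (11), either $\Delta\le1/2$ or $1-\Delta\ge s_0^2/1024-o(1)$. ∎

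### 5.2 Absence of isolated soft modes

At fixed $(x,y)$, the eigenvalue $\lambda_{\min}(\mathcal M)$ is an increasing function of $Z$. By (4),

$$
\nu(\lambda_{\min}\ge\lambda)\ \ge\ \gamma(\lambda_{\min}\ge\lambda)\qquad\text{for every }\lambda. \tag{12}
$$

It therefore suffices to bound $\lambda_{\min}$ when $Z=\Pi W'\Pi$ is Gaussian. We fix a pair $(x,y)$ for which $|y|\le(2+o(1))|x|$ and the bounds on $x$, $n$, $u$ and $\Delta$ obtained above hold. This is an event of high probability that depends only on $(x,y)$.

Set

$$
\varepsilon=\frac{c_1}{2},\qquad k=4n-2a+\varepsilon n,\qquad \tilde u_i=\frac1{D_i-k}=\frac1{6x_i-(4+\varepsilon)n}.
$$

Since $u_i\le\tilde u_i\le u_i/(1-\varepsilon/2)$, we have

$$
\sigma^2\langle\tilde u^2\rangle\le1-\frac{c_1}{2},\qquad \sigma^2\langle\tilde u\rangle\le\frac{17}{4}\,n. \tag{13}
$$

The identity $\tilde u_i-u_i=\varepsilon n\,u_i\tilde u_i$, together with (9), also gives

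$$
k-\sigma^2\langle\tilde u\rangle=\varepsilon n\big(1-\sigma^2\langle u\tilde u\rangle\big)+o(1)\ \ge\ \frac{c_1^2n}{4}-o(1). \tag{14}
$$

Write a unit vector of $\mathbb R^{\mathcal A}$ as $v=t\,x/|x|+z$, with $z\perp x$. The equilibrium equations give $(\mathcal Mx)_i=3x_i^2-b$. Hence

$$
v^{\mathsf T}\mathcal Mv=t^2\frac{\langle x(3x^2-b)\rangle}{q}+\frac{2t}{|x|}\sum_i(3x_i^2-b)z_i+\sum_iD_iz_i^2+\frac\mu S\Big(\sum_iz_i\Big)^2+\sigma z^{\mathsf T}W'z .
$$

For $0\le\zeta\le\mu h$, completing a square gives

$$
\frac\mu S\Big(\sum_iz_i\Big)^2\ge-\frac{2t\zeta}{|x|}\sum_iz_i-\frac{t^2\zeta h}{q}.
$$

Put $B=-b-\zeta$. For any real $\theta$, define

$$
w_i=3x_i^2+B,\qquad f_i=w_i-\theta x_i .
$$

Since $z\perp x$,

$$
v^{\mathsf T}\mathcal Mv\ \ge\ t^2\frac{\langle xw\rangle}{q}+\frac{2t\,f\cdot z}{|x|}+k|z|^2+\sum_i\frac{z_i^2}{\tilde u_i}+\sigma z^{\mathsf T}W'z . \tag{15}
$$

We now use the Sudakov-Fernique inequality [19]: of two Gaussian processes with equal means, the one with larger mean-square increments has the smaller expected minimum. As in the classical bound on the norm of a GOE matrix [20], we compare $z^{\mathsf T}W'z$ with $2|z|\,g\cdot z/\sqrt S$, where $g$ is a standard Gaussian vector. The mean-square increments of the latter exceed those of the former by

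$$
\frac2S\Big[(|z|^2-|z'|^2)^2+2(|z||z'|-z\cdot z')^2\Big]\ge0 .
$$

After this replacement, completing the square in each $z_i$ bounds the right side of (15) from below by

$$
t^2\frac{\langle xw\rangle}{q}+k|z|^2-\sum_i\tilde u_i\Big(\frac{tf_i}{|x|}+\frac{\sigma|z|g_i}{\sqrt S}\Big)^2 .
$$

For bounded $B$ and $\theta$, both $\langle\tilde u(g^2-1)\rangle$ and $\langle\tilde ufg\rangle$ have mean zero and variance $O(1/S)$. Since $t^2+|z|^2=1$, we conclude that

$$
\mathbb E_\gamma\lambda_{\min}\ \ge\ \min\Big\{\frac\Xi q,\ k-\sigma^2\langle\tilde u\rangle\Big\}-o(1),
\qquad \Xi=\langle xw\rangle-\langle\tilde uf^2\rangle . \tag{16}
$$

The first term controls modes with a component along $x$. It is bounded in Appendix C.

**Lemma 6.** *There are bounded choices of $B\in[-b-\mu h,-b]$ and $\theta$ for which $\Xi/q\ge n/6-o(1)$.*

Equations (14) and (16) now give $\mathbb E_\gamma\lambda_{\min}\ge c_1^2n/4-o(1)$. The function $\lambda_{\min}$ is $\sigma$-Lipschitz in $Z$, so it concentrates under $\gamma$. By (12), w.h.p.

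$$
\lambda_{\min}(\mathcal M)\ge\frac{c_1^2n}{5}. \tag{17}
$$

### 5.3 End of the proof and relaxation rates

By (17), $\|\mathcal M^{-1}-G\|\le C\eta$. Therefore

$$
\sigma^2\chi=\kappa+o(1),\qquad N_\times=n+o(1),\qquad V''_{\rm eff}(x_i)=\frac1{u_i}+o(1).
$$

Part (i) of the Theorem follows from (8). Part (ii) follows from Proposition 5 and (11). Part (iii) follows from (17), with $c_0=c_1^2/11$. ∎

We restore $\rho$ to state the dynamical consequence.

**Corollary.** *W.h.p., all eigenvalues of the Jacobian of the Lotka-Volterra dynamics at $N^*$ are real and at most $-\frac{c_0}{3}\rho(K+m)^2$. Moreover, there is a numerical constant $c_2>0$ such that, for every $\sigma$ above a threshold depending on $\rho,K,m,\mu$, w.h.p. $\lambda_{\min}(\mathcal M)\ge c_2\sigma$.*

*Proof.* The Jacobian is block triangular. Extinct species contribute the eigenvalues $-r_i$, which are bounded by Lemma 1. The block of survivors is $-\operatorname{diag}(x)\mathcal M$. It is similar to the symmetric matrix $-\operatorname{diag}(\sqrt x)\,\mathcal M\operatorname{diag}(\sqrt x)$, whose eigenvalues are at most $-\lambda_{\min}(\mathcal M)\min_{\mathcal A}x_i$. Parts (i) and (iii) give the first claim.

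For the second claim, Appendix A shows that $\sigma^2\chi$ is at least a numerical multiple of $\sigma$ when $\sigma$ is large. We conclude by (iii). ∎

## 6 Summary of the results: Allee versus logistic growth case

- **Hard gap of the local curvatures.** In the ground state, no survivor has a curvature below $\rho(K+m)+\sigma^2\chi/2$, up to a vanishing error. The stability bound of [5] is thus far from saturated, and the predicted pseudo-gap is absent.

- **Different response to heterogeneity.** For logistic growth, the analysis of [3] gives a gap that closes at the glass transition and stays closed. With any Allee effect of the form (1), the gap never closes, and at large $\sigma$ it grows at least linearly. The linear spin-glass susceptibility $S^{-1}\operatorname{tr}\mathcal M^{-2}$ is at most $1/(c_0\sigma^2)$.

- **Relation to the replicon.** The Theorem is compatible with FRSB. The following explanation is heuristic, plays no role in the proofs, and is the mechanism of Folena and Urbani [10]. Consider a species whose cavity field lies at a small distance $\delta$ from the value at which the minima $0$ and $N_\times$ are degenerate. At inverse noise amplitude $\beta$, its abundance has variance close to $N_\times^2/[4\cosh^2(\beta N_\times\delta/2)]$. Such species lower the normalized replicon by
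$$
\frac{\beta^2\sigma^2N_\times^4}{16}\int\frac{P(\delta)\,d\delta}{\cosh^4(\beta N_\times\delta/2)} .
$$
This term stays finite and positive as $\beta\to\infty$ when $P(\delta)\propto|\delta|$. It is missed by a harmonic expansion around a single minimum, such as the one used in [5]. The replicon can therefore vanish while the inequality in (ii) is strict. The pseudo-gap should then be sought in the distance to collapse or invasion.

## 7 Conclusion

We have shown that, in the cubic Allee model, the ground state of a large ecosystem is linearly stable by a finite margin at every interaction strength. Global minimality forces each survivor to have a finite abundance. This leaves room for finite collective displacements, which would lower the energy if the community came too close to May's bound.

Our results concern the ground state, with the GOE convention for the diagonal couplings. They do not cover equilibria reached dynamically from generic initial conditions, for which the simulations of [3] indicate marginality. We have not proved the FRSB structure found in [5], nor that $N_\times$ is the exact lower edge of the abundance distribution, and we have not optimized $c_0$. It would be interesting to determine the energy up to which local minima retain a spectral gap.

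## Appendix A: Preliminary bounds

The minimum of $H$ is a finite concave function of $W$, so it is differentiable almost everywhere. At a point of differentiability its gradient is $\frac\sigma2xx^{\mathsf T}$ for every minimizer $x$. Since $x\ge0$, the minimizer is unique.

Taking $d=-x_ie_i$ in (2) gives $x_i\ge a/2-\alpha_{ii}/4$ on $\mathcal A$. Introducing an extinct species at abundance $s>0$ changes $H$ by

$$
r_is-(a-\alpha_{ii}/2)s^2+s^3\ge0 .
$$

Hence $r_i\ge(a-\alpha_{ii}/2)^2/4$ outside $\mathcal A$.

When $\|W\|\le3$,

$$
0\ \ge\ \frac{H(x)}{S}\ \ge\ \langle x^3\rangle-\Big(a+\frac{3\sigma}{2}\Big)q-|b|\sqrt q . \tag{18}
$$

Since $q\le\langle x^3\rangle^{2/3}$, this gives $\langle x^3\rangle\le C$.

For the lower bound on $q$, fix $\delta\le1/10$ and a set $I$ of $\lfloor\delta S\rfloor$ species. The sums $\sum_{i\in I}W_{ij}$, for $j\notin I$, are independent Gaussians of variance $|I|/S$. Because $\mathbb P(g<-1)>1/9$, w.h.p. at least $|I|$ of them are below $-\sqrt{|I|/S}$. Let $J$ consist of the first $|I|$ such indices.

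The set $J$ is independent of the entries of $W$ outside the rows and columns of $I$. Giving abundance $\ell$ to the species of $I\cup J$, and zero to the others, therefore shows that w.h.p.

$$
\frac{H(x)}{S}\le2\delta V(\ell)+2\mu\delta^2\ell^2-\sigma\delta^{3/2}\ell^2+o(1). \tag{19}
$$

Take $\ell=K$, so that $V(\ell)=0$, and take $\delta$ small. Then $H(x)\le-cS$, and (18) gives $q\ge c$. Hölder's inequality gives

$$
\langle1/x\rangle\ge\frac{q^4}{\langle x^3\rangle^3}\ge c, \tag{20}
$$

which completes the proof of Lemma 1.

For large $\sigma$, Eq. (18) gives $\langle x^3\rangle\le8\sigma^3$. With $\delta=1/10$ and $\ell=\sigma/20$, Eq. (19) gives $H(x)/S\le-c'\sigma^3$. Then (18) implies $q\ge c''\sigma^2$. Here $c'$ and $c''$ are numerical constants. Since $\chi\ge\langle1/x\rangle/6-o(1)$, Eq. (20) shows that $\sigma^2\chi$ is at least a numerical multiple of $\sigma$.

## Appendix B: The test function

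Let $p_s=\mathbb E[g^2\mathbf 1_{|g|\le s^{-1/2}}]$ and

$$
\varphi_s(g)=\Big(\frac{sg}{p_s}-\frac{s^2g^2}{2}\Big)\mathbf 1_{|g|\le s^{-1/2}}+\frac{s^2p_s}{2}.
$$

Then $\mathbb E\varphi_s=0$, $\mathbb E\,g\varphi_s=s$, and $|\varphi_s|\le1$ for small $s$.

By the Gaussian tail bound, $\varphi_s$ differs in $L^3$ from the polynomial $P=sg-\frac{s^2}{2}(g^2-1)$ by less than any power of $s$. Direct computation gives

$$
\mathbb EP^2=s^2+\frac{s^4}{2},\qquad \mathbb EP^3=-3s^4-s^6 .
$$

Thus $\mathbb EP^3+3(\mathbb EP^2-s^2)\le-\frac32s^4$, and (10) holds for all sufficiently small $s$.

## Appendix C: Proof of Lemma 6

Measure $x,y,a,\mu,\sigma$ in units of $n$, and $b$ in units of $n^2$. Then $x_i\ge1$ on $\mathcal A$, $b\le1+o(1)$, and

$$
\frac1{\tilde u_i}\ge6(x_i-1),\qquad \sigma^2\langle\tilde u^2\rangle\le1,\qquad \sigma^2\langle\tilde u\rangle\le\frac{17}{4}.
$$

We must show that $\Xi\ge q/6-o(1)$.

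**First case: $-b-\mu h\le3$.** Take $B=\min(3,-b)$, which lies in $[-3/2,3]$, and $\theta=3+B$. Then $f_i=(x_i-1)(3x_i-B)$, so

$$
0\le f_i\le w_i,\qquad \tilde u_if_i\le\frac{3x_i-B}{6}\le\frac34x_i .
$$

Since $w_i\ge\frac32x_i^2$, we obtain $\Xi\ge\frac14\langle xw\rangle\ge\frac38q$.

**Second case: $-b-\mu h=3X^2$, with $1<X\le C$.** Take $B=3X^2$ and $\theta=6X$. Then

$$
f_i=3(x_i-X)^2,\qquad x_iw_i=6Xx_i^2+3x_i(x_i-X)^2 .
$$

If $x_i\ge X$, then $\tilde u_if_i^2\le\frac32(x_i-X)^3\le3x_i(x_i-X)^2$. Therefore

$$
\Xi\ge6Xq\,(1-\vartheta),\qquad \vartheta=\frac{9\langle\tilde u\,(X-x)^4\mathbf 1_{x<X}\rangle}{6Xq}.
$$

We may assume $\vartheta>0$. Put $\tau=1/X$, $p=1-\tau$, $\delta=\vartheta\tau/(3p^3)$ and

$$
\Gamma=\langle\tilde u\,(X^2-x^2)\mathbf 1_{x<X}\rangle .
$$

For $1\le x_i<X$, the quantity $(X-x_i)^4$ is at most $p^3X^2(X^2-x_i^2)$, and also at most $p^4X^4$. These two bounds give, respectively,

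$$
\Gamma\ge2\delta q,\qquad \sigma^2q\le\frac{51}{8}\,\frac{p^4X^3}{\vartheta}. \tag{21}
$$

For every species, extinct or not, $r_i\ge0$ implies $\sigma y_i\ge3(X^2-x_i^2)$. Multiply this inequality by

$$
\pi_i=\delta+\tilde u_i\mathbf 1_{\{i\in\mathcal A,\ x_i<X\}}
$$

and average over all $S$ species. Using (21), Cauchy-Schwarz and $|y|\le(2+o(1))\sqrt{qS}$, we find

$$
3\delta(q+X^2)\le3\Gamma+3\delta(X^2-q)\le(2+o(1))\sqrt{q\Big(1+\frac{17}{2}\delta+\sigma^2\delta^2\Big)} .
$$

Square this and divide by $9\delta^2(q+X^2)^2$. For the first two terms on the right, use $(q+X^2)^2\ge4qX^2$. For the last one, use $(q+X^2)^2\ge X^4$ and (21). The result is

$$
1-o(1)\le\frac{p^6}{\vartheta^2}+\frac{17}{6}\,\frac{\tau(p^3+p^4)}{\vartheta}. \tag{22}
$$

Now $1+p+p^2\ge3p^3$ and $p^3+p^4+p^5\ge3p^4$, so $1-p^6\ge3\tau(p^3+p^4)$. Since also $1-p^6\ge\tau$,

$$
p^6+\frac{17}{6}\tau(p^3+p^4)\le1-\frac{1-p^6}{18}\le1-\frac{\tau}{18}.
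$$

As $\tau$ is bounded away from zero, (22) first forces $\vartheta<1$, and then $\vartheta^2\le1-\tau/18+o(1)$. Thus $1-\vartheta\ge\tau/36-o(1)$, and $\Xi\ge q/6-o(1)$. ∎
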